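\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\qed}{\hfill$\blacksquare$}

\begin{document}
\title{Channel Capacity Estimation under Phase Drift:\\ Optimal Sample Sizes and a Sharp Noise Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Measurements of a MIMO channel can be much noisier than the link whose capacity is wanted, and each antenna may add an unknown phase which changes between observations. Such observations cannot simply be averaged. Ryan and Debbah denoised the spectral moments of each observation separately, and left open how to use the observations jointly. We determine what the phases cost for an $n\times m$ channel with proportional dimensions, noise variance $\sigma^2$ and $L$ observations. For an arbitrary channel of bounded norm, they cost nothing asymptotically when $\sigma^2\ll n$ and $L\gg\sigma^4/n$: the data can be converted into phase-free data with the same $L$ and $\sigma$. No estimator is accurate when $L\ll\sigma^4/n$. For channels with a flat power profile, which include Rayleigh and constant modulus channels, there is a sharp threshold at $\sigma^2=\sqrt{nm}$. At any fixed fraction of the threshold, order $n$ observations are necessary and sufficient. Above it, order $\sigma^8/n^2$ are necessary and sufficient, so that the requirement jumps from $n$ to $n^2$. In both cases the capacity is as hard to estimate as the whole channel. Without flatness, no polynomial number of observations gives consistent estimation once $\sigma^2$ exceeds $n$ by a power of $n$.
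\end{abstract}

\section{Introduction}
Much of what random matrix theory has contributed to channel measurement concerns the information-plus-noise model
\begin{equation}\label{plain}
Y_l=H+\sigma X_l,\qquad l=1,\dots,L.
\end{equation}
Here $H$ is an unknown $n\times m$ channel matrix and the $X_l$ are independent standard Gaussian matrices. The average of the observations is a sufficient statistic with noise variance $\sigma^2/L$, and free deconvolution removes the effect of the remaining noise from its spectrum. When the oscillators drift, every antenna contributes an unknown phase, and the model becomes
\begin{equation}\label{drift}
Y_l=U_lHV_l+\sigma X_l,\qquad l=1,\dots,L,
\end{equation}
with $U_l$ and $V_l$ random diagonal unitary matrices. The phases leave the capacity unchanged, but the average now tends to zero. It is then unclear how the observations should be combined, and how many are needed.

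Ryan and Debbah~\cite{RD} studied capacity estimation in both models. For (\ref{drift}) they estimate four spectral moments from each observation and average the estimates. They noted that this is not optimal, and left the joint use of the observations open. Later work gave moment estimators of all orders~\cite{RMYD}, a G-estimator of the capacity~\cite{VL}, and minimax rates for Schatten norms~\cite{TV}, all for phase-free data. The error which sounder phases cause in uncorrected capacity estimates was analysed in~\cite{BB}.

Model (\ref{drift}) is also an orbit recovery problem. In fixed dimension and as $\sigma\to\infty$, the sample size in such problems is governed by the degrees of the invariant polynomials~\cite{orbit}. In growing dimension, rates are known for alignment over rotations of the circle~\cite{DFZ}, and a phase transition was found for cyclic shifts~\cite{RBO}. In (\ref{drift}) the dimension of the group itself grows, so that every observation brings $n+m$ new unknowns. Alignment algorithms with MIMO applications appear in~\cite{Rom}. We know of no earlier determination of the sample size for (\ref{drift}) in growing dimension.

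In this paper we give new estimators and matching lower bounds. With channel entries of unit average power, and for a fixed small error, the results are as follows.
\begin{enumerate}
\item For arbitrary channels and $\sigma^2\ll n$, the number of observations needed is the larger of $\sigma^4/n$ and the number needed without phases.
\item For channels with a flat power profile, it has order $n$ when $\sigma^2=\kappa\sqrt{nm}$ with $\kappa<1$. It has order $\sigma^8/n^2$ at all noise levels above $\sqrt{nm}$ by a fixed factor.
\item For arbitrary channels and $\sigma^2\ge n^{1+\delta}$, it exceeds any given power of $n$ once the error is small enough.
\end{enumerate}
For comparison, when $\sigma^2$ has order $n$, averaging the fourth moment estimates of~\cite{RD} takes order $n^6$ observations. The estimators below recover a whole flat channel from order $n$ observations below the threshold, and from order $n^2$ above it.

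Section~\ref{problem} defines the problem, and section~\ref{framework} describes the moment method and the Gaussian inequalities we use. Section~\ref{estimators} presents the estimators and their limitations. Section~\ref{needed} contains the lower bounds and the resulting sample sizes. Proofs are in the appendices. We write $M^*$ for the conjugate transpose, $\overline M$ for the entrywise conjugate, $\circ$ for the entrywise product, and $\|M\|$, $\|M\|_F$, $\|M\|_{S_1}$ for the operator, Frobenius and trace norms. $J$ is the matrix of ones. A standard Gaussian matrix has independent circular complex Gaussian entries of variance $1$.

\section{Statement of the problem}\label{problem}
As in~\cite{RD}, the diagonal entries of all $U_l$ and $V_l$ are independent, uniform on the unit circle, and independent of the noise, and $\sigma$ is known. We assume $n\le m$ and $n/m\to c\in(0,1]$. All statements hold for $n$ large enough, uniformly in $\sigma$ and $L$.

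The capacity per receiving antenna, in nats, is
\[
C(H)=\frac1n\ln\det\Big(I+\frac{\rho}{m}HH^*\Big).
\]
The signal to noise ratio $\rho>0$ of the link is fixed. It need not equal $1/\sigma^2$, and we are mainly interested in measurements much noisier than the link. The channel itself is identifiable only up to phases, so we use the distance
\[
d(H,W)=\min_{U,V}\frac{\|UHV-W\|_F}{\sqrt{nm}},
\]
where $U,V$ range over diagonal unitary matrices. The function $s\mapsto\ln(1+\rho s^2)$ is $\sqrt\rho$-Lipschitz, so Mirsky's inequality for singular values gives
\begin{equation}\label{lip}
|C(H)-C(W)|\le\sqrt\rho\,d(H,W).
\end{equation}

\begin{definition}
Fix $K\ge3$ and a sequence $\eta_n\to0$ of nonnegative numbers. Let $\cH$ be the set of all $H$ with $\|H\|\le K\sqrt m$. The \emph{power profile} of $H$ is $P_H=H\circ\overline H$. The set $\cF$ of \emph{flat} channels consists of those $H\in\cH$ for which
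\begin{enumerate}
\item $\|P_H-J\|\le\eta_n\sqrt{nm}$,
\item every row and column of $P_H$ has mean within $\eta_n$ of $1$, and mean square at most $K$.
\end{enumerate}
\end{definition}

Flatness involves only the moduli of the entries. Every $H\in\cH$ with entries of modulus one is flat. If $\eta_n\ge n^{-1/4}$, a Rayleigh channel is flat with probability tending to one.

For $\mathcal C=\cH$ or $\cF$, the minimax risk in model (\ref{drift}) and the corresponding sample size are
\[
R(\mathcal C,L)=\inf_{\hat C}\sup_{H\in\mathcal C}\E|\hat C-C(H)|,\qquad
L^\star(\mathcal C,\eps)=\min\{L\ge1:R(\mathcal C,L)\le\eps\}.
\]
Estimators may be randomized. We write $R_0(L)$ and $L_0(\eps)$ for the same quantities in model (\ref{plain}) with $\mathcal C=\cH$. Since random phases can always be added to phase-free data, $R_0(L)\le R(\cH,L)$.

The letters $a$ and $A$ denote small and large positive constants, which may change from line to line. They may depend on $c,K,\rho$ and on the fixed parameters $\eps,\theta$ of a statement. The symbol $\asymp$ means equality up to such constants.

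\section{Framework: moments and Gaussian inequalities}\label{framework}
We first record what the moment method of~\cite{RD,RMYD,TV} gives. Define $r\in(0,1)$ by $\rho K^2=4r/(1-r)^2$. Let $k(\eps)$ be the least $k\ge1$ with $2r^{k+1}\le(1-r)\eps$, so that $k(\eps)$ has order $\ln(1/\eps)$.

\begin{proposition}\label{moments}
With $k=k(\eps)$,
\[
L_0(\eps)\le\lceil A\sigma^2n^{-1/k}\rceil,\qquad
L^\star(\cH,\eps)\le\lceil A(1+\sigma)^{4k}/n^2\rceil .
\]
\end{proposition}

This is essentially known, and a short proof is included in appendix~\ref{appA}. The second bound reflects the true variance of the method. Indeed, $n^{-1}\Tr(Y_lY_l^*/m)^k$ contains order $n^{2k}$ orthogonal noise monomials of degree $2k$, each with coefficient of order $\sigma^{2k}n^{-k-1}$. Corrections of lower degree cannot remove them, so the averaged estimate has variance at least of order $\sigma^{4k}/(n^2L)$.

Besides Gaussian concentration and the Poincar\'e inequality, we use four published results.
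\begin{enumerate}
\item[(G1)] For a smooth function $F$ of a real standard Gaussian vector, $\E e^{F-\E F}\le\E e^{\pi^2\|\nabla F\|^2/8}$~\cite{Pisier}.
\item[(G2)] Let $T$ be the Ornstein--Uhlenbeck operator with correlation $1/\sqrt6$. Then $\|Tf\|_4\le\|f\|_2$~\cite{Nelson}, and $\|Tf\|_{-2}\ge\|f\|_{1/2}$ for $f\ge0$~\cite{Borell}.
\item[(G3)] Let $N$ have independent centred entries, and let $s_1^2$ and $s_2^2$ be the largest row sum and column sum of the variances. Then $\E\|N\|\le A\big(s_1+s_2+(\sum_{ij}\E|N_{ij}|^4)^{1/4}\big)$~\cite{Latala}.
\item[(G4)] If moreover $N=W\circ X$ with $W$ deterministic and $X$ standard Gaussian, then
\[
\E\|N\|\le s_1+s_2+A\big((s_1+s_2)\max_{ij}|W_{ij}|\big)^{1/2}(\ln m)^{3/4}
\]
by~\cite{BBvH}.
\end{enumerate}

\section{New estimators for channel capacity}\label{estimators}
Two kinds of estimators are introduced. The first estimates the phases, and applies to every channel at moderate noise. The second applies to flat channels and never estimates the phases.

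\subsection{The alignment based estimator}
Phases fitted to the data also align part of the noise, which biases the average. We avoid this by Gaussian sample splitting~\cite{Nem}, which produces two copies of each observation with the same phases and independent noise.

\begin{definition}\label{defalign}
For $t\in(0,1]$, the \emph{alignment based estimator} has the following steps.
\begin{enumerate}
\item Draw independent standard Gaussian matrices $Z_l$, and put $Y_l'=Y_l+\sigma t^{-1/2}Z_l$ and $Y_l''=Y_l-\sigma t^{1/2}Z_l$.
\item Let $q=\lceil4/t\rceil$. Among diagonal matrices with $q$th roots of unity on the diagonal, choose $\hat U_l,\hat V_l$ to maximize $\|\sum_l\hat U_l^*Y_l'\hat V_l^*\|_F$.
\item Form $\tilde Y=(L\sqrt{1+t})^{-1}\sum_l\hat U_l^*Y_l''\hat V_l^*$. Apply to $\tilde Y$ any estimator designed for the average of the observations in (\ref{plain}).
\end{enumerate}
In the \emph{semidefinite version}, step 2 is replaced as follows. Put $\hat U_1=I$ and $\hat V_1=I$. For each $l\ge2$, maximize $\re\sum_{ij}(Y_l'\circ\overline{Y_1'})_{ij}\,\xi_i^*\zeta_j$ over unit vectors $\xi_i,\zeta_j\in\mathbb C^{n+m}$. Draw a standard Gaussian vector $\gamma$, and let the diagonal entries of $\hat U_l$ and $\hat V_l$ be the phases of $\gamma^*\xi_i$ and $\zeta_j^*\gamma$.
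\end{definition}

The semidefinite version computes $\tilde Y$ in polynomial time. Its rounding step is that of~\cite{GW}, and its analysis follows the pattern of~\cite{GV}.

\begin{theorem}\label{align}
Suppose $\delta=\sigma^2/n+\sigma^4/(nL)\le1$, and take $t=\delta^{1/7}$. For every $H\in\cH$,
\[
\tilde Y=H'+\frac{\sigma}{\sqrt L}X,
\]
where $X$ is standard Gaussian and independent of the random matrix $H'\in\cH$, and $\E\,d(H',H)\le At$. Consequently
\[
R_0(L)\le R(\cH,L)\le R_0(L)+At .
\]
If $\sigma^4\le n$, the same holds for the semidefinite version with $t=(\sigma^4/n)^{1/20}$.
\end{theorem}

Appendix~\ref{appB} contains the proof. The theorem needs no assumption on the rank or the singular vectors, and it allows $L\ll\sigma^2$, where the channel cannot be estimated. Any method for phase-free data thus carries over to (\ref{drift}).

\subsection{The template based estimators}
If $W$ is close to a flat channel $H$, then $Y_l\circ\overline W$ is close to a matrix of rank one plus noise. Its largest singular value separates from the noise exactly when $\sigma^2<\sqrt{nm}$. This is the familiar threshold of spiked models and synchronization~\cite{BGN,PWBM}. At higher noise levels we use instead the real, phase invariant polynomial
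\[
S(B)=\sum_{i\ne i',\,j\ne j'}B_{ij}\overline{B_{i'j}}\,B_{i'j'}\overline{B_{ij'}} .
\]

\begin{definition}
For $\alpha\in(0,1)$, let $\cN$ be a maximal $\alpha$-separated subset of $\cF$ for the norm $(\frac1{nm}\sum_{ij}|W_{ij}|^4)^{1/4}$. A \emph{template based estimator} returns a template $\hat H\in\cN$ of highest score, and the capacity estimate $C(\hat H)$. There are two scores.
\begin{enumerate}
\item The \emph{spectral score} of $W$ is $\frac1L\sum_l\|Y_l\circ\overline{W^\flat}\|$. Here $W^\flat$ is $W$ with all entries of modulus above $1/\alpha$ set to zero.
\item For the \emph{cycle score}, split the observations into $\lceil8\ln|\cN|\rceil+n$ groups of equal size, discarding any remainder. Average $S(Y_l\circ\overline W)$ in each group, and take the median of the averages.
\end{enumerate}
\end{definition}

The use of a median of means over a net is standard~\cite{LM}.

\begin{theorem}\label{template}
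For all $\eps,\theta\in(0,1)$ there are $\alpha$ and $A$ such that $\sup_{H\in\cF}\E\,d(\hat H,H)\le\eps$ in each of the following cases.
\begin{enumerate}
\item $\sigma^2\le(1-\theta)\sqrt{nm}$ and $L\ge An$. The spectral score is used, after adding noise to bring the variance up to $(1-\theta)\sqrt{nm}$.
\item $\sigma^2\ge\frac12\sqrt{nm}$ and $L\ge A\sigma^8/n^2$. The cycle score is used.
\end{enumerate}
\end{theorem}

This is proved in appendix~\ref{appC}. By (\ref{lip}), one estimate $\hat H$ serves for the capacity at every fixed $\rho$.

\subsection{Limitations of the estimators}
Only the semidefinite version runs in polynomial time, and it requires $\sigma^4\ll n$. The other estimators search exponentially large sets. They establish what is statistically possible, and we do not know whether efficient algorithms can match them. We have not optimized the exponents in theorem~\ref{align} or the dependence of the constants on $\eps$. The results assume white Gaussian noise of known variance.

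\section{The number of observations needed}\label{needed}
The next theorem shows that the sample sizes above cannot be reduced. Put
\[
\eps_0=\frac{\rho^2}{10(1+9\rho)^2}.
\]

\begin{theorem}\label{lower}
For every $\theta>0$ there is $a>0$ such that $R(\cF,L)>\eps_0$ in each of the following cases.
\begin{enumerate}
\item $L\le a\sigma^4/n$.
\item $\sigma^2\ge(1+\theta)\sqrt{nm}$ and $L\le a\sigma^8/n^2$.
\end{enumerate}
\end{theorem}

The proof, in appendix~\ref{appD}, compares a channel with independent entries to one whose rows coincide in hidden pairs. The second channel has half the rank and a smaller capacity, but the data do not reveal which of the two is present. In case 2, both are even close in total variation to white noise.

\begin{corollary}\label{main}
Fix $0<\eps\le\eps_0$ and $\theta\in(0,1)$.
\begin{enumerate}
\item If $\sigma^2\le an$, then
\[
\max\{L_0(\eps),\,a\sigma^4/n\}\le L^\star(\cH,\eps)\le\max\{L_0(\eps/2),\,\lceil A\sigma^4/n\rceil\}.
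\]
In particular $L^\star(\cH,\eps)\asymp\sigma^4/n$ for $n^{1-1/k}\le\sigma^2\le an$, where $k=\max\{2,k(\eps/2)\}$.
\item For flat channels,
\[
L^\star(\cF,\eps)\asymp
\begin{cases}
n,&\theta\sqrt{nm}\le\sigma^2\le(1-\theta)\sqrt{nm},\\
\sigma^8/n^2,&\sigma^2\ge(1+\theta)\sqrt{nm}.
\end{cases}
\]
\item Suppose also $\eps\le\min\{\eps_0/\sqrt\rho,1/10\}$. The least $L$ for which some estimator has $\sup_{H\in\cF}\E\,d(\hat H,H)\le\eps$ has order $\lceil\sigma^2\rceil$ for all $\sigma^2\le(1-\theta)\sqrt{nm}$. It has order $\sigma^8/n^2$ for all $\sigma^2\ge(1+\theta)\sqrt{nm}$.
\end{enumerate}
\end{corollary}

Parts 1 and 2 follow at once from (\ref{lip}), proposition~\ref{moments} and theorems~\ref{align}--\ref{lower}. Part 3 is proved at the end of appendix~\ref{appD}.

Without phases, proposition~\ref{moments} shows that the capacity needs polynomially fewer observations than the channel. With phases, this saving is gone as soon as $\sigma^2$ has order $n$. Channels which are not flat can be much harder still.

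\begin{theorem}\label{worst}
Let $\sigma^2\ge K^2m$ and $2\le k\le n$. If
\[
L\le\frac1n\Big(\frac{\sigma^2}{K^2m}\Big)^{2k},
\]
then $R(\cH,L)\ge r^k/(2k)$.
\end{theorem}

See appendix~\ref{appE} for the proof. To compare the two regimes, let $\sigma^2=n^\beta$. For $\beta<1$, theorem~\ref{align} gives $R(\cH,L)\to0$ whenever $L/\sigma^2\to\infty$. For $\beta>1$, theorem~\ref{worst} shows that $R(\cH,L)$ stays bounded away from zero for every polynomial $L$. Together with proposition~\ref{moments}, it shows that $\ln L^\star(\cH,\eps)/\ln n$ then has order $\ln(1/\eps)$ for small $\eps$. We have not determined the exact exponent in this last regime.

\section{Conclusion}
Phase drift has asymptotically no cost when the noise variance is small compared with the number of antennas and there are many more than $\sigma^4/n$ observations. For flat channels, the cost rises abruptly at $\sigma^2=\sqrt{nm}$, and we have found the optimal order of the sample size on both sides. Treating the observations one at a time loses large powers of $n$. Three questions remain: efficient algorithms for $\sigma^4\gg n$, the behaviour inside the critical window, and the exact exponent for arbitrary channels at high noise.

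\appendices

\section{The proof of proposition~\ref{moments}}\label{appA}
Throughout the appendices, $A$ does not depend on $\eps$ or $\alpha$ unless a subscript says so.

For $x=K^2|1+e^{\ii\omega}|^2/4\in[0,K^2]$,
\begin{equation}\label{cheb}
\ln(1+\rho x)=\ln\frac{|1+re^{\ii\omega}|^2}{(1-r)^2}=-2\ln(1-r)-2\sum_{j\ge1}\frac{(-r)^j}{j}\cos j\omega .
\end{equation}
Here $\cos j\omega$ is a polynomial of degree $j$ in $x$, and truncating at $j=k(\eps)$ costs at most $\eps/2$. It therefore suffices to estimate the first $k(\eps)$ moments of $HH^*/m$. With $X'$ an auxiliary standard Gaussian matrix, put
\[
M_j(Y)=\E_{X'}\frac1n\Tr\Big[\Big(\frac{(Y+\ii\sigma X')(Y^*+\ii\sigma X'^*)}{m}\Big)^j\Big].
\]
In Wick's formula the covariances of $X_l$ and $X'$ cancel, so $\E M_j(Y_l)=n^{-1}\Tr(HH^*/m)^j$ for any values of the phases. The gradient with respect to $X_l$ has norm at most
\[
\frac{2j\sigma}{\sqrt{nm}}\,\E_{X'}\Big(\frac{\|Y_l\|+\sigma\|X'\|}{\sqrt m}\Big)^{2j-1}.
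\]
By the Poincar\'e inequality, the variance is at most $A_j(1+\sigma)^{4j}/n^2$. Averaging over $l$ gives the second bound. In model (\ref{plain}), we first average the observations, which replaces $\sigma$ by $\sigma/\sqrt L$. This gives the first bound. \qed

\section{The proof of theorem~\ref{align}}\label{appB}
Condition on the true phases. The noise matrices in the $Y_l'$ and $Y_l''$ are uncorrelated and jointly Gaussian, hence independent. Their variances are $\sigma'^2=\sigma^2(1+1/t)\le2\sigma^2/t$ and $\sigma^2(1+t)$.

For a choice $g=(\hat U_l,\hat V_l)_{l\le L}$, put
\[
H_{g,l}=\hat U_l^*U_lHV_l\hat V_l^*,\qquad H_g=\frac1L\sum_lH_{g,l}.
\]
The selected $\hat g$ is independent of the noise in the $Y_l''$. Hence $\tilde Y$ has the stated form with $H'=H_{\hat g}/\sqrt{1+t}$. By convexity $\|H'\|\le\|H\|$, and $d(H',H_{\hat g})\le Kt$. It remains to prove $\E\,d(H_{\hat g},H)\le At$. The risk bound then follows by conditioning on $H'$ and using (\ref{lip}).

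\emph{Exhaustive search.} For fixed $g$, we have $L^{-1}\sum_l\hat U_l^*Y_l'\hat V_l^*=H_g+\sigma'X_g/\sqrt L$ with $X_g$ standard Gaussian. Its squared Frobenius norm is $\|H_g\|_F^2+nm\sigma'^2/L+\Delta_g$, where
\[
\Delta_g=\frac{2\sigma'}{\sqrt L}\re\Tr H_g^*X_g+\frac{\sigma'^2}{L}\big(\|X_g\|_F^2-nm\big).
\]
There are $e^\Lambda$ choices of $g$, with $\Lambda=L(n+m)\ln q$. Gaussian and chi-square tail bounds give
\[
\E\max_g|\Delta_g|\le A\Big(\sigma'\|H\|_F\sqrt{\Lambda/L}+\frac{\sigma'^2}{L}\big(\sqrt{nm\Lambda}+\Lambda\big)\Big)
\le A\,nm\,\frac{\sqrt\delta\ln q}{t}\le A\,nm\,t^2 .
\]
Rounding the true phases to the grid gives a choice $g_0$ with $\|H_{g_0}\|_F\ge\cos(2\pi/q)\|H\|_F$. Since $\hat g$ is a maximizer,
\[
\E\big(\|H\|_F^2-\|H_{\hat g}\|_F^2\big)\le A\,nm\,t^2 .
\]
Finally, $\|H\|_F^2-\|H_{\hat g}\|_F^2=L^{-1}\sum_l\|H_{\hat g,l}-H_{\hat g}\|_F^2$. Each $H_{\hat g,l}$ equals $H$ up to phases, so the right side is at least $nm\,d(H_{\hat g},H)^2$.

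\emph{Semidefinite version.} Fix $l\ge2$, and let $u_i,v_j$ be the diagonal entries of $U_lU_1^*$ and $V_lV_1^*$. Then
\[
(Y_l'\circ\overline{Y_1'})_{ij}=|H_{ij}|^2u_iv_j+N_{ij},
\]
where the $N_{ij}$ are independent and centred, and $\E|N_{ij}|^p\le A(\sigma'|H_{ij}|+\sigma'^2)^p$ for $p=2,4$. Rows and columns of $H$ have norm at most $K\sqrt m$. Since $\sigma^4/n=t^{20}$, (G3) gives
\[
\E\|N\|\le A(\sigma'^2n^{1/2}+\sigma'n^{3/4})\le Ant^4 .
\]
At any feasible point, $N$ contributes at most $\sqrt{nm}\|N\|$ to the objective in absolute value. Compare the optimum with $\xi_i=u_ie$, $\zeta_j=\bar v_je$, where $e$ is a unit vector. This gives
\begin{equation}\label{sdp}
\sum_{ij}|H_{ij}|^2\|\bar u_i\xi_i-v_j\zeta_j\|^2\le4\sqrt{nm}\,\|N\| .
\end{equation}
An additive error $n^2t^4$ in solving the program changes nothing below.

For unit vectors $x,y$, the phases of $\gamma^*x$ and $\gamma^*y$ are at distance at most $2|\gamma^*(x-y)|/|\gamma^*x|$. By H\"older's inequality with exponents $3$ and $3/2$, this has mean at most $A\|x-y\|$. The distance is at most $2$, so its square obeys the same bound. Taking $x=\bar u_i\xi_i$ and $y=v_j\zeta_j$, and using Cauchy--Schwarz and (\ref{sdp}), we get
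\[
\E\|H_{\hat g,l}-U_1HV_1\|_F^2\le A\,\E\sum_{ij}|H_{ij}|^2\|\bar u_i\xi_i-v_j\zeta_j\|\le A\,nm\,t^2 .
\]
Averaging over $l$ completes the proof. \qed

\section{The proof of theorem~\ref{template}}\label{appC}
Write $\eta=\eta_n$. For $H,W\in\cF$, put $B=H\circ\overline W$. Since $|B_{ij}|\le\frac12(P_H+P_W)_{ij}$, flatness gives
\begin{equation}\label{Bbounds}
\|B\|\le\|B\|_F\le An,\qquad\text{every row and column of $B$ has norm at most }A\sqrt n .
\end{equation}
We first show that both scores measure closeness to $H$.

\begin{lemma}\label{rigid}
Let $0\le\beta\le1$. If $\|B\|^2\ge(1-\beta)nm$, or if $\Tr(BB^*)^2\ge(1-\beta)n^2m^2$, then $d(H,W)^4\le A(\beta+\eta)$.
\end{lemma}

\emph{Proof.} Since $d(H,W)\le A$, we may assume that $\beta+\eta$ is small.

In the first case, choose $u,v$ with $\|u\|^2=n$, $\|v\|^2=m$ and $u^*Bv\ge(1-\beta)nm$. By flatness,
\[
u^*Bv\le\tfrac12\sum_{ij}|u_i|(P_H+P_W)_{ij}|v_j|\le\|u\|_1\|v\|_1+\eta nm .
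\]
Thus $\|u\|_1\ge(1-\beta-\eta)n$. If $\tilde u$ is the vector of phases of $u$, then $\|u-\tilde u\|^2=2n-2\|u\|_1\le2(\beta+\eta)n$. The same argument applies to $v$. By (\ref{Bbounds}), $\re\tilde u^*B\tilde v\ge(1-A\sqrt{\beta+\eta})nm$. Therefore
\[
nm\,d(H,W)^2\le\|H\|_F^2+\|W\|_F^2-2\re\tilde u^*B\tilde v\le A\sqrt{\beta+\eta}\;nm .
\]

In the second case, put $M=BB^*B$ and $\tau=\Tr(BB^*)^2=\sum_{ij}H_{ij}\overline{W_{ij}}\,\overline{M_{ij}}$. By Cauchy--Schwarz and flatness,
\[
\tau^2\le\|W\|_F^2\sum_{ij}(P_H)_{ij}|M_{ij}|^2\le(1+\eta)nm\Big(\|M\|_F^2+\eta\sqrt{nm}\,\|M\circ\overline M\|_{S_1}\Big).
\]
We have $\|M\|_F^2\le\|B\|^2\tau$. Each $M_{ij}$ is the product of row $i$ of $B$ and column $j$ of $B^*B$, whose norms are at most $An^{1/2}$ and $An^{3/2}$. Entrywise multiplication by $M$ therefore increases the trace norm by a factor of at most $An^2$. Also $\|M\|_{S_1}\le\|B\|\|B\|_F^2\le An^3$. Hence
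\[
\tau^2\le(1+\eta)nm\big(\|B\|^2\tau+A\eta n^6\big).
\]
This gives $\|B\|^2\ge(1-\beta-A\eta)nm$, and the first case applies. \qed

The next lemma is the outlier formula of~\cite{BGN} for noise with a flat variance profile, and we follow their method. Define
\[
\phi(x)=\begin{cases}1+\sqrt c,&0\le x\le c^{1/4},\\ \sqrt{(1+x^2)(c+x^2)}/x,&x>c^{1/4}.\end{cases}
\]
This function is continuous, and strictly increasing for $x\ge c^{1/4}$.

\begin{lemma}\label{bbp}
Uniformly over $W\in\cF$ and deterministic $M$ with $\|M\|_F\le A$,
\[
\E\|M+\overline W\circ X/\sqrt m\|=\phi(\|M\|)+o(1).
\]
\end{lemma}

\emph{Proof.} Put $G=\overline W\circ X/\sqrt m$ and $\mathcal G=\left(\begin{smallmatrix}0&G\\G^*&0\end{smallmatrix}\right)$. The largest variance of an entry is $\nu\le\sqrt{K/m}$. By Gaussian concentration, the norm in the lemma has variance at most $\nu$, so convergence in probability suffices. By (G4) and concentration, $\|G\|\le1+\sqrt c+o(1)$ with probability tending to one, and all its moments are bounded.

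The law of $\mathcal G$ is invariant under conjugation by diagonal unitary matrices, so $\E\mathcal G^k$ is diagonal. In Wick's formula for a diagonal entry, each pairing defines a connected rooted multigraph. For a non-crossing pairing it is a tree. Summing over its leaves in turn produces row and column sums of the variances, which are uniformly $1+o(1)$ and $c+o(1)$. For any other pairing, we sum over a spanning tree and bound a remaining edge by $\nu$, obtaining $O(\nu)$. Thus $\E\mathcal G^k$ differs by $o(1)$ in norm from its value for $W=J$. For deterministic unit vectors $x,y$, the Poincar\'e inequality shows that $x^*\mathcal G^ky$ has variance $O(\nu)$.

It follows that $GG^*$ obeys the Marchenko--Pastur law. Summing the Neumann series, we also get, for $\lambda>1+\sqrt c$,
\begin{equation}\label{iso}
x^*\big[(\lambda-\mathcal G)^{-1}-\operatorname{diag}(g_1I_n,g_2I_m)\big]y\to0
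\end{equation}
in probability. Here $g_1,g_2$ are the Marchenko--Pastur values, which satisfy $\lambda g_1=1+g_1g_2$ and $\lambda g_2=1+cg_1g_2$. The product $g_1g_2$ decreases from $c^{-1/2}$ to $0$ as $\lambda$ increases.

The matrix $M$ is within $A/\sqrt p$ in operator norm of a matrix of rank $p$, so we may assume that its rank is bounded. Interlacing then gives $\|M+G\|\ge1+\sqrt c-o(1)$. Let $\mathcal M$ be formed from $M$ as $\mathcal G$ is from $G$. For $\lambda>\|G\|$, we have $\|M+G\|<\lambda$ exactly when all eigenvalues of $(\lambda-\mathcal G)^{-1/2}\mathcal M(\lambda-\mathcal G)^{-1/2}$ are below $1$. Applying (\ref{iso}) to the singular vectors of $M$ shows that the largest one is $\|M\|\sqrt{g_1g_2}+o(1)$. The equation $g_1g_2=x^{-2}$ has a solution $\lambda>1+\sqrt c$ exactly when $x>c^{1/4}$, and the solution is $\phi(x)$. \qed

We now prove the theorem. Both scores are unchanged when $Y_l$ is multiplied by diagonal unitary matrices, so we may take $U_l=I$ and $V_l=I$. A volume argument gives $\ln|\cN|\le Anm\ln(A/\alpha)$. Choose $W_0\in\cN$ within $\alpha$ of $H$, and put $B_0=H\circ\overline{W_0}$. Cauchy--Schwarz gives $\|B_0-P_H\|_F\le A\alpha n$, so that
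\begin{equation}\label{good}
\|B_0\|\ge(1-\eta-A\alpha)\sqrt{nm}.
\end{equation}
As $d$ is bounded on $\cF$, it suffices to prove $d(\hat H,H)\le\eps/2$ with probability tending to one.

\emph{Case 1.} Here $\sigma^2=(1-\theta)\sqrt{nm}$, so $\sigma\sqrt m$ has order $n$. Every row and column of $W-W^\flat$ has mean square modulus at most $K\alpha^2$. Bounding the norm by absolute row and column sums gives $\|H\circ\overline{(W-W^\flat)}\|\le A\alpha n$. By (G4), $\E\|(W-W^\flat)\circ X\|\le(A\alpha+o(1))\sqrt n$. By lemma~\ref{bbp}, the expected score of $W$ divided by $\sigma\sqrt m$ is therefore within $A\alpha+o(1)$ of
\[
\phi\big(\|B\|/(\sigma\sqrt m)\big).
\]
The score is a $\sigma/(\alpha\sqrt L)$-Lipschitz function of the noise. It deviates from its mean by more than $\alpha\sigma\sqrt m$ with probability at most $2e^{-\alpha^4mL}$. For $L\ge A_\alpha n$, with probability tending to one, no template has such a deviation. The matrix $\hat B=H\circ\overline{\hat H}$ then satisfies
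\[
\phi\big(\|\hat B\|/(\sigma\sqrt m)\big)\ge\phi\big(\|B_0\|/(\sigma\sqrt m)\big)-A\alpha-o(1).
\]
Now $\sqrt{nm}/(\sigma\sqrt m)\to c^{1/4}/\sqrt{1-\theta}$, which lies where $\phi$ is strictly increasing. By (\ref{good}), for any $\beta>0$ we get $\|\hat B\|^2\ge(1-\beta)nm$ once $\alpha$ is small enough. Lemma~\ref{rigid} completes this case.

\emph{Case 2.} We have $Y_l\circ\overline W=B+N$ with $N=\sigma\overline W\circ X_l$. Each term of $S$ involves four distinct entries, so $\E S(B+N)=S(B)$. By (\ref{Bbounds}), $|S(B)-\Tr(BB^*)^2|\le An^3$.

To bound the variance, expand $S(B+N)$ according to which of the four factors come from $N$. Consider one such choice, with $p\ge1$ noise factors. Distinct monomials in the noise are orthogonal, and each arises from at most $An^{\max(3-p,0)}$ index tuples. By Cauchy--Schwarz, this part has second moment at most
\[
An^{\max(3-p,0)}\sigma^{2p}\Tr(M_1M_2^TM_3M_4^T),
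\]
where $p$ of the matrices $M_s$ equal $P_W$ and the others equal $B\circ\overline B$. All of them have row and column sums at most $An$, so the trace is at most $An^5$. For $p=4$ it is at most $\|P_W\|^2\|P_W\|_F^2\le An^4$. Since $\sigma^2\ge n/2$, the variance of $S(B+N)$ is at most $A\sigma^8n^4$.

For $L\ge A_\alpha\sigma^8/n^2$, each group contains at least $A\sigma^8/(\alpha^2n^4)$ observations. By Chebyshev's inequality, a group average is within $\alpha n^2m^2$ of $S(B)$ with probability at least $7/8$. By Hoeffding's inequality, the median fails to be so with probability at most $|\cN|^{-2}e^{-n/4}$. We take a union bound over $\cN$, and use (\ref{good}) and $\Tr(B_0B_0^*)^2\ge\|B_0\|^4$. This gives $\Tr(\hat B\hat B^*)^2\ge(1-A\alpha-o(1))n^2m^2$, and lemma~\ref{rigid} applies. \qed

\section{The proof of theorem~\ref{lower} and corollary~\ref{main}}\label{appD}
Let $N=\lfloor n/2\rfloor$. Under the prior $\pi_0$, the entries of $H$ are independent and uniform on the unit circle. Under $\pi_1$, the first $N$ rows are drawn in this way, and row $N+i$ is a copy of row $\tau(i)$, where $\tau$ is a uniform random permutation. If $n$ is odd, the last row is independent of the others under both priors.

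By the Marchenko--Pastur law and the convergence of the largest singular value~\cite{BS}, $H\in\cF$ with probability tending to one under both priors. Moreover, $C(H)$ converges in probability to constants $C_0$ and $C_1$.

To compare these, let $G_1,G_2$ be the two blocks of $N$ rows under $\pi_0$, and put $M_s=2\rho G_s^*G_s/m$. Then $C_0$ is the limit of $n^{-1}\ln\det(I+\frac12(M_1+M_2))$, and $C_1$ is the limit of $n^{-1}\ln\det(I+M_s)$. With probability tending to one $\|M_s\|\le9\rho$, and the second moments of the Marchenko--Pastur law give $n^{-1}\|M_1-M_2\|_F^2\to4\rho^2$. Strong concavity of $\ln\det$ yields
\[
C_0-C_1\ge\frac{4\rho^2}{8(1+9\rho)^2}=5\eps_0 .
\]
Let $\PP_0,\PP_1$ be the laws of the data under the two priors. If their total variation distance is at most $1/2$, Le Cam's argument gives $R(\cF,L)\ge(C_0-C_1)/4-o(1)>\eps_0$. We prove this bound on the distance in both cases. We will use that a uniform phase $u$ satisfies
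\begin{equation}\label{subg}
\E e^{2\re(zu)}\le e^{|z|^2}.
\end{equation}

\subsection{Case 1}
Revealing the $V_l$ can only increase the distance, so take $V_l=I$. The data from one row $h$ of $H$ form the $L\times m$ matrix $y=uh+\sigma X$, where $u$ is a column of $L$ independent phases. Let $\mu_L$ be its law, and $f_L$ its density with respect to pure noise. Under $\pi_0$ the rows are independent with law $\mu_L$. Under $\pi_1$, two matched rows have joint law $\mu_{2L}$.

Put $w=Lm/\sigma^4$. Applying (\ref{subg}) to $u$, and then to $h$ after Gaussian linearization of the square, gives
\[
\|f_L\|_2^2=\E\exp\Big(\frac2{\sigma^2}\re\sum_lu_l\sum_jh_j\Big)\le\E\exp\Big(\frac L{\sigma^4}\Big|\sum_jh_j\Big|^2\Big)\le\frac1{1-w}.
\]
Let $\tilde f_L$ be the density obtained when the signal is multiplied by $\sqrt6$. Then $f_L=T\tilde f_L$ in the notation of (G2), and $\|\tilde f_L\|_2^2\le(1-36w)^{-1}$. H\"older's inequality gives $\|\tilde f_L\|_{1/2}\ge\|\tilde f_L\|_2^{-2}$. For small $w$, (G2) therefore yields
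\[
\|f_L-1\|_4\le A\sqrt w,\qquad\|1/f_L\|_2\le2 .
\]
The first bound also holds for $f_{2L}$. By Cauchy--Schwarz,
\[
\chi:=\chi^2(\mu_{2L}\,\|\,\mu_L\otimes\mu_L)\le\|f_{2L}-f_L\otimes f_L\|_4^2\,\|1/f_L\|_2^2\le Aw .
\]
Thus $\chi\le1/2$ when $a$ is small.

The remaining computation is the one used for correlated databases~\cite{EH}. The kernel $\Gamma=d\mu_{2L}/d(\mu_L\otimes\mu_L)$ defines a symmetric operator on $L^2(\mu_L)$. It fixes the constants, and its other eigenvalues have sum of squares $\chi$. The likelihood ratio is $\E_\tau\prod_i\Gamma(y_{\tau(i)},y_{N+i})$. In its second moment, a cycle of length $s$ of the relative permutation contributes $\Tr\Gamma^{2s}\le1+\chi^s$. Expanding the product over cycles,
\[
1+\chi^2(\PP_1\|\PP_0)\le\sum_{I\subset\{1,\dots,N\}}\chi^{|I|}\Pr(\tau(I)=I)=\sum_{s=0}^N\chi^s\le2 .
\]
The total variation distance is thus at most $1/2$.

\subsection{Case 2}
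Let $\QQ$ be the law under which all entries of all $Y_l$ are independent centred complex Gaussians of variance $1+\sigma^2$. We show that $\chi^2(\PP\|\QQ)\le1/4$ for $\PP=\PP_0$ and for $\PP=\PP_1$. Each is then within $1/4$ of $\QQ$ in total variation.

\emph{Step 1: the second moment.} Let $p_h$ be the complex Gaussian density with mean $h$ and variance $\sigma^2$, and $q$ the density of one entry under $\QQ$. For $|h|=|h'|=1$, a Gaussian integral gives
\[
\int\frac{p_hp_{h'}}q=(1+w)e^{-2w}e^{2b\re h\bar h'},\qquad w=\frac1{\sigma^2(\sigma^2+2)},\quad b=(1+\sigma^2)w .
\]
Note that $b\le\sigma^{-2}$ and $b^2=w+w^2$, so that $(1+w)e^{-2w}\le e^{-b^2+\sigma^{-8}}$. Let $H,H'$ be independent draws from the prior, and $B=H\circ\overline{H'}$. Then
\begin{equation}\label{second}
1+\chi^2(\PP\|\QQ)\le e^{Lnm(\sigma^{-8}-b^2)}\,\E\,\Phi(B)^L,\qquad
\Phi(B)=\E_{u,v}\exp\Big(2b\re\sum_{ij}u_iB_{ij}v_j\Big),
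\end{equation}
where the $u_i,v_j$ are independent uniform phases.

\emph{Step 2: comparison of coefficients.} The function $\Phi$ is a spin glass partition function, and it has an expansion in cycles as in~\cite{ALR}. Because it is raised to the power $L$, which is at least of order $n^2$ in the range of interest, we need an exact inequality in place of an asymptotic expansion.

Give the directed edges of the complete bipartite graph the weights $x_{i\to j}=bB_{ij}$ and $x_{j\to i}=b\overline{B_{ij}}$. Expanding the exponential gives
\[
\Phi=\sum_{\mathbf k}\prod_e\frac{x_e^{k_e}}{k_e!},
\]
where the sum is over edge multiplicities with equal in-degree and out-degree at every vertex. Each such $\mathbf k$ is a sum of simple directed cycles $\gamma$, with some multiplicities $m_\gamma$. Assigning each cycle to one of its edges shows that $\prod_\gamma m_\gamma!\le\prod_ek_e!$. Hence every coefficient of $\Phi$ is at most the corresponding coefficient of $\exp(\sum_\gamma\prod_{e\in\gamma}x_e)$.

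Cycles of lengths $2$ and $4$ contribute $nmb^2$ and $b^4S(B)/2$. Every cycle of length $2s$ occurs $s$ times in $b^{2s}\Tr(BB^*)^s$. Thus $\Phi$ is dominated, coefficient by coefficient, by
\[
\Psi=\exp\Big(nmb^2+\frac{b^4}2S(B)+\sum_{s\ge3}\frac{b^{2s}}s\Tr(BB^*)^s\Big).
\]
The series converge absolutely, because $b^2nm\le(1+\theta)^{-2}$. The domination passes to $L$th powers. Given the permutations, every monomial in the entries of $B$ and $\overline B$ has expectation $0$ or $1$. Therefore $\E\Phi^L\le\E\Psi^L$.

For $s\ge3$ we have $\Tr(BB^*)^s\le\|B\|^4(nm)^{s-2}$. Put $\lambda=Lb^4nm$, so that $\lambda\le Lnm\sigma^{-8}\le Aa$. Then (\ref{second}) becomes
\begin{equation}\label{reduced}
1+\chi^2(\PP\|\QQ)\le e^{Aa}\,\E\exp\Big(\lambda\,\frac{S(B)/2+A\|B\|^4}{nm}\Big).
\end{equation}

\emph{Step 3: two exponential moments.} Condition on the permutations $\tau,\tau'$, if present. Write each independent phase as $e^{2\pi\ii F(g)}$, where $g$ is a real standard Gaussian variable and $F$ is its distribution function. Each phase enters at most two entries of $B$, and each entry involves two phases. So $B$ is an $A$-Lipschitz function of a Gaussian vector, in the Frobenius norm.

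The matrix $B$ consists of at most three blocks of rows, each having independent uniform entries. By (G3), $\E\|B\|\le A\sqrt m$. Hence $\|B\|\le A\sqrt m+\xi$, where $\xi\ge0$ has Gaussian tails with a constant scale. Since also $\|B\|^2\le nm$, we have $\|B\|^4/(nm)\le A(1+\xi^2)$. For all small $\lambda'\ge0$, it follows that
\begin{equation}\label{opmgf}
\E e^{\lambda'\|B\|^4/(nm)}\le e^{A\lambda'} .
\end{equation}

The entries of $B$ have modulus one, so $S(B)=\Tr(BB^*)^2-nm(n+m-1)$. The squared gradient of $S(B)$ in the Gaussian variables is therefore at most $A\|BB^*B\|_F^2\le Anm\|B\|^4$. By (G1) and (\ref{opmgf}),
\[
\E e^{\lambda(S(B)-\E S(B))/(nm)}\le e^{A\lambda^2}.
\]
The columns of $B$ are independent, so
\[
\E S(B)=m(m-1)\sum_{i\ne i'}|\E B_{i1}\overline{B_{i'1}}|^2=2m(m-1)f .
\]
Here $f=0$ under $\pi_0$, and $f=\#\{i:\tau(i)=\tau'(i)\}$ under $\pi_1$. The number of fixed points of a uniform permutation satisfies $\E e^{sf}\le\exp(e^s-1)$ for $s\ge0$. Removing the conditioning gives $\E e^{\lambda S(B)/(nm)}\le e^{A\lambda}$.

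By Cauchy--Schwarz, the right side of (\ref{reduced}) is at most $e^{Aa}$, which is below $5/4$ for small $a$. \qed

\subsection{Part 3 of corollary~\ref{main}}
For $\sigma^2\le an$, take $\hat H=\tilde Y$. For $L\ge\sigma^2$, theorem~\ref{align} gives $\E\,d(\tilde Y,H)\le A(\sigma^2/n)^{1/7}+\sigma/\sqrt L$. The other upper bounds come from theorem~\ref{template}. The lower bound $\sigma^8/n^2$ follows from (\ref{lip}) and theorem~\ref{lower}.

It remains to show that $L\ge a\sigma^2$ is necessary. Draw $H$ from $\pi_0$ and fix a matrix $W$. If $d(H,W)\le1/4$, then $\|UHV-W\|_F\le\frac12\sqrt{nm}$ for some $U,V$ whose diagonal entries are $32$nd roots of unity. This forces $W\ne0$ and $2\re\Tr W^*UHV\ge\sqrt{3nm}\,\|W\|_F$. By (\ref{subg}) and a union bound, the event has probability at most $e^{An-3nm/4}$.

The mutual information between $H$ and the data is at most $Lnm/\sigma^2$. An estimator with risk at most $1/10$ has $d(\hat H,H)\le1/4$ with probability at least $3/5-o(1)$. Fano's inequality now gives $L\ge\sigma^2/3$. \qed

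\section{The proof of theorem~\ref{worst}}\label{appE}
Let $\Pi_+$ be the $k\times k$ cyclic shift, and let $\Pi_-$ be obtained from it by changing the sign of one nonzero entry. Thus $\Pi_\pm^k=\pm I$. Let $H_\pm\in\cH$ consist of $\lfloor n/k\rfloor$ diagonal blocks $\frac12K\sqrt m\,(I+\Pi_\pm)$, with zeros elsewhere. We have $\prod_{z^k=\pm1}(1+rz)=1\mp(-r)^k$, so the first identity in (\ref{cheb}) gives
\[
|C(H_+)-C(H_-)|=\frac{2\lfloor n/k\rfloor}n\ln\frac{1+r^k}{1-r^k}\ge\frac{2r^k}k .
\]

Different blocks and different observations are independent. The nonzero entries of one block form a cycle of length $2k$ in the bipartite graph. Put $s=K^2m/(4\sigma^2)\le1/4$, and let $f_\pm$ be the densities of one observed block with respect to pure noise. By Jensen's inequality, $f_\pm\ge e^{-2ks}$.

Expand $e^{2s\cos\omega}=\sum_jI_j(2s)e^{\ii j\omega}$ in Bessel functions on every edge. Averaging over the phases forces the index $j$ to be constant along the directed cycle. Hence
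\[
\|f_\pm\|_2^2=\sum_{j\in\mathbb Z}I_j(2s)^{2k},\qquad\langle f_+,f_-\rangle=\sum_{j\in\mathbb Z}(-1)^jI_j(2s)^{2k}.
\]
Since $I_j(2s)\le s^je^{s^2}$ for $j\ge0$, the $\chi^2$ divergence for one observed block is at most
\[
e^{2ks}\|f_+-f_-\|_2^2=8e^{2ks}\sum_{j>0\text{ odd}}I_j(2s)^{2k}\le9(2s)^{2k}\le\Big(\frac{K^2m}{\sigma^2}\Big)^{2k}.
\]
There are at most $Ln/2$ observed blocks, so the total Kullback--Leibler divergence is at most $1/2$. By Pinsker's inequality, the total variation distance is at most $1/2$. Le Cam's two point bound then gives a risk of at least a quarter of the capacity gap. \qed

\end{document}
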